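\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

\title{Distance zeta functions and the upper box dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance zeta function of a bounded set $A\subset\R^N$ is $\zeta_A(s)=\int_{A_\delta}d(x,A)^{s-N}\D x$, where $A_\delta$ is the $\delta$-neighborhood of $A$. Lapidus, Radunovi\'c and \v Zubrini\'c proved that its abscissa of convergence is the upper box dimension of $A$, and that it is holomorphic to the right of this number. They also proved that it blows up there if the box dimension exists, is less than $N$, and the lower Minkowski content is positive. We derive the whole theorem from elementary pointwise inequalities and the convergence theorems of Lebesgue integration. A single step gives both the divergence and the blow-up, and shows that positivity of the \emph{upper} Minkowski content is enough, whether or not the box dimension exists. We also give a short proof of the bounds on the residues of the distance and tube zeta functions.
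\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{intro}

In this article, we give a short and self-contained proof of the basic theorem on distance zeta functions, due to Lapidus, Radunovi\'c and \v Zubrini\'c \cite[Theorem~2.5]{LRZ}. These functions were introduced by Lapidus in 2009, in order to carry the theory of complex dimensions from fractal strings \cite{LvF} to bounded subsets of $\R^N$. The theorem identifies their abscissa of convergence with the upper box dimension, and so locates the line on which the principal complex dimensions lie.

The convergence half of the theorem goes back to Harvey and Polking \cite{HP}. The integrability of powers of the distance function, including at the critical exponent, was later studied by \v Zubrini\'c \cite{Zu1,Zu2}. The proof in \cite{LRZ} quotes the Harvey--Polking result and uses two lemmas whose proofs are omitted. Full accounts are given in \cite[Theorem~2.1.11]{FZF} and, for Ahlfors regular spaces, by Lapidus and Watson \cite[Section~2]{LW}. See also \cite[Theorem~3.7]{Ra} for unbounded sets. The proofs known to us share a plan, which in \cite{LW} consists of five steps:
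\begin{enumerate}
\item convergence, by a dyadic decomposition of $A_\delta\setminus\ov A$;
\item an identity between the distance integral and an integral of the tube function $t\mapsto|A_t|$;
\item divergence below the dimension, using this identity, an auxiliary exponent and a sequence of radii;
\item blow-up at the dimension, by inserting a lower bound on $|A_t|$ into the identity;
\item holomorphy, by a second-order remainder estimate or by quoting a theorem on holomorphic parameter integrals.
\end{enumerate}

Here steps 1--4 are replaced by the double inequality \eqref{key}. Its right half, once integrated, is the convergence statement. Its left half, by dominated convergence, shows that the Minkowski content vanishes at every exponent below $N$ at which the integral is finite. This applies at the dimension itself, so steps 3 and 4 become the same statement and step 2 is not needed. Step 5 is done directly with a one-line bound.

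The inequalities we use are classical. The left half of \eqref{key} is the pointwise form of Chebyshev's inequality, and its integrated form already occurs in step 3; see \cite[Lemma~2.4]{LW}. Its combination with dominated convergence is the usual proof that an integrable random variable $X\ge0$ satisfies $\lambda\,\mathbb P(X>\lambda)\to0$. The right half underlies the usual test for the integrability of $X$ by summing its tails; see \cite[Theorem~3.2.1]{Ch}. The bound \eqref{quot} is borrowed from the theory of exponential families; see the proof of \cite[Theorem~2.7.1]{LR}. Our contribution is the shorter route through the theorem, together with the weaker hypothesis that it allows.

\subsection{Contents}

In Section~\ref{dist}, we recall the definition of $\zeta_A$ and prove the main result, Theorem~\ref{main}. The entire proof is in Subsection~\ref{analytic}, and it uses only monotone convergence, dominated convergence and Fatou's lemma.

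What follows that subsection is complementary. In Subsection~\ref{hyp}, we show that our hypothesis for blow-up is strictly weaker than the original one, and we address a question from \cite{LRZ} on holomorphic continuation. In Section~\ref{residues}, we reprove the residue theorems \cite[Theorems~3.3 and~3.7]{LRZ}. The construction of quasiperiodic sets in \cite[Section~4]{LRZ} is a separate topic and is not treated here.

\subsection{Notation}

Throughout, $A$ is a nonempty bounded subset of $\R^N$ and $\delta>0$ is fixed. We write $|E|$ for the Lebesgue measure of a set $E$ and $\one_E$ for its indicator function. We put $d(x):=d(x,A)$ and $A_t:=\{x\in\R^N:d(x)<t\}$. The zero set of $d$ is the closure $\ov A$.

For $r\in\R$, the \emph{lower and upper Minkowski contents} of $A$ are
\[
\M_*^r(A):=\liminf_{t\to0^+}\frac{|A_t|}{t^{N-r}},\qquad
\M^{*r}(A):=\limsup_{t\to0^+}\frac{|A_t|}{t^{N-r}},
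\]
and the \emph{upper box dimension} of $A$ is
\begin{equation}\label{dim}
\ov D=\ov{\dim}_BA:=\inf\{r\in\R:\M^{*r}(A)=0\}.
\end{equation}
Since $A_t$ contains a ball of radius $t$, no negative $r$ belongs to this set, so \eqref{dim} agrees with the usual infimum over $r\ge0$. Since $A$ is bounded, every $r>N$ belongs to it. Thus $0\le\ov D\le N$. The lower box dimension $\underline{\dim}_BA$ is defined in the same way from $\M_*^r$, and $\dim_BA$ denotes the common value when the two agree.

We use the conventions $0^a=+\infty$ for $a<0$, $0^0=1$, and $0^z=0^z\log0=0$ for $\re z>0$. They matter only when $|\ov A|>0$.

\section{Distance zeta functions of bounded sets}\label{dist}

In this section, we prove the main theorem and then examine its hypotheses.

\subsection{Definition of the zeta function and of its abscissae}

\begin{defn}[\cite{LRZ}]
The \emph{distance zeta function} of $A$ is
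\[
\zeta_A(s):=\int_{A_\delta}d(x)^{s-N}\,\D x,
\]
for those complex $s$ for which the integrand is Lebesgue integrable. For real $\sigma$, the same formula always defines $\zeta_A(\sigma)\in[0,+\infty]$. The \emph{abscissa of convergence} is
\[
D(\zeta_A):=\inf\{\sigma\in\R:\zeta_A(\sigma)<\infty\}.
\]
The \emph{abscissa of holomorphic continuation} $D_{\rm hol}(\zeta_A)$ is the infimum of those $\sigma$ for which $\zeta_A$ extends holomorphically to $\{\re s>\sigma\}$.
\end{defn}

\subsection{Convergence and analyticity}\label{analytic}

We begin with real values of the exponent.

\begin{lemma}\label{real}
Let $\sigma\in\R$.

$(i)$ If $\sigma>\ov D$, then $\zeta_A(\sigma)<\infty$.

$(ii)$ If $\sigma<N$ and $\zeta_A(\sigma)<\infty$, then $\M^{*\sigma}(A)=0$.
\end{lemma}

\begin{proof}
For $\sigma\ge N$ the integrand is bounded, so assume that $\gamma:=N-\sigma>0$. For all $t>0$ and all $x$,
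\begin{equation}\label{key}
t^{-\gamma}\,\one_{A_t}(x)\;\le\;d(x)^{-\gamma}\;\le\;1+\sum_{n=1}^\infty\one_{A_{n^{-1/\gamma}}}(x).
\end{equation}
Indeed, $d<t$ on $A_t$, and the sum counts the positive integers $n<d(x)^{-\gamma}$.

$(i)$ Integrating the right inequality over $A_\delta$ gives
\[
\zeta_A(\sigma)\le|A_\delta|+\sum_{n=1}^\infty|A_{n^{-1/\gamma}}|.
\]
By \eqref{dim}, $\M^{*r}(A)=0$ for some $r<\sigma$. The $n$-th term is therefore $O(n^{-(N-r)/\gamma})$, and the series converges because $N-r>\gamma$.

$(ii)$ Since $d^{-\gamma}$ is integrable on $A_\delta$, we have $d>0$ almost everywhere. The left side of \eqref{key} vanishes as soon as $t\le d(x)$, and it is dominated by $d^{-\gamma}$. Hence its integral, $|A_t|/t^{N-\sigma}$, tends to $0$ as $t\to0^+$.
\end{proof}

Parts $(a)$ and $(b)$ of the next theorem are those of \cite[Theorem~2.5]{LRZ}. Part $(c)$ is stated there under the assumptions that $D=\dim_BA$ exists, $D<N$ and $\M_*^D(A)>0$. These imply the assumptions made here.

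\begin{theorem}\label{main}
Let $A\subset\R^N$ be nonempty and bounded, let $\delta>0$, and let $\ov D=\ov{\dim}_BA$.

\medskip
$(a)$ The function $\zeta_A$ is holomorphic on $\{\re s>\ov D\}$, where
\begin{equation}\label{der}
\zeta_A'(s)=\int_{A_\delta}d(x)^{s-N}\log d(x)\,\D x.
\end{equation}

$(b)$ We have $D_{\rm hol}(\zeta_A)\le D(\zeta_A)=\ov D$.

\medskip
$(c)$ If $\ov D<N$ and $\M^{*\ov D}(A)>0$, then $\zeta_A(\sigma)\to+\infty$ as $\sigma\to\ov D^{\,+}$ along the real axis, and $D_{\rm hol}(\zeta_A)=D(\zeta_A)=\ov D$.
\end{theorem}

\begin{proof}
$(a)$ The set $\{d=0\}$ can be ignored: it is null if $\ov D<N$, by Lemma~\ref{real}$(i)$, and the integrands vanish on it if $\ov D=N$. Let $\sigma:=\re s>\ov D$, so that $\zeta_A(s)$ exists by Lemma~\ref{real}$(i)$, and fix $\e\in(0,\sigma-\ov D)$. For $d>0$ and complex $h$ with $0<|h|\le\e$,
\begin{equation}\label{quot}
\Big|\frac{d^h-1}{h}\Big|\le\frac1\e\sum_{k=1}^\infty\frac{(\e|\log d|)^k}{k!}\le\frac{d^{\e}+d^{-\e}}{\e}.
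\end{equation}
So the quotients $(d^{s+h-N}-d^{s-N})/h$ are dominated by $(d^{\sigma+\e-N}+d^{\sigma-\e-N})/\e$, which is integrable on $A_\delta$ by Lemma~\ref{real}$(i)$. They tend pointwise to $d^{s-N}\log d$ as $h\to0$. By dominated convergence, the complex derivative $\zeta_A'(s)$ exists and is given by \eqref{der}.

\medskip
$(b)$ If $\sigma<\ov D$, then $\sigma<N$ and $\M^{*\sigma}(A)\ne0$, so $\zeta_A(\sigma)=+\infty$ by Lemma~\ref{real}$(ii)$. Together with Lemma~\ref{real}$(i)$, this gives $D(\zeta_A)=\ov D$. The inequality follows from $(a)$.

\medskip
$(c)$ Now Lemma~\ref{real}$(ii)$ applies at $\ov D$ itself and gives $\zeta_A(\ov D)=+\infty$. By Fatou's lemma,
\[
\liminf_{\sigma\to\ov D^{\,+}}\zeta_A(\sigma)\ge\zeta_A(\ov D)=+\infty.
\]
Hence $\zeta_A$ has no holomorphic extension to a neighborhood of $\ov D$.
\end{proof}

\subsection{The hypotheses for blow-up and holomorphic continuation}\label{hyp}

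The following set is covered by Theorem~\ref{main}$(c)$, although its box dimension does not exist.

\begin{example}
Let $n_j:=2^{2^j}$. For $j=1,2,\dots$ in turn, place $n_j$ intervals of length $n_j^{-2}$ end to end on the line. Let $A$ consist of all the endpoints and their limit. Then
\[
|A_t|=2t+\sum_{j\ge1}n_j\min\{2t,n_j^{-2}\}.
\]
For $1/2<r<1$, the sum is at most $(2t)^{1-r}\sum_jn_j^{1-2r}=O(t^{1-r})$. For $2t=n_j^{-2}$, it is at least $(2t)^{1/2}$. Thus $\ov D=1/2$ and $\M^{*1/2}(A)>0$. On the other hand, for $2t=n_j^{-3}$,
\[
|A_t|\le n_j^{-3}\Big(1+\sum_{i\le j}n_i\Big)+\sum_{i>j}n_i^{-1}=O(n_j^{-2})=O(t^{2/3}).
\]
Hence $\underline{\dim}_BA\le1/3$ and $\M_*^{1/2}(A)=0$.
\end{example}

The blow-up can fail if no condition is placed on the contents; see \cite[Remark~2.7$(i)$]{LRZ}. The equality of the two abscissae needs much less. To see this, we quote Landau's theorem \cite[Chapter~II, Theorem~5b]{Wi}: \emph{if $\nu$ is a finite positive Borel measure on $[0,\infty)$ whose Laplace transform $\int e^{-zu}\,\D\nu(u)$ has a finite abscissa of convergence $c$, then the transform has no holomorphic extension to a neighborhood of $c$.} This result is used only in the next corollary.

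\begin{cor}\label{landau}
If $|\ov A|=0$, and in particular if $\ov D<N$, then $D_{\rm hol}(\zeta_A)=\ov D$.
\end{cor}

\begin{proof}
Let $\nu$ be the image of Lebesgue measure on $A_\delta\setminus\ov A$ under $x\mapsto\log(\delta/d(x))$. Since $|\ov A|=0$, we have
\[
\zeta_A(s)=\delta^{s-N}\int_0^\infty e^{-(s-N)u}\,\D\nu(u),
\]
both for $\re s>\ov D$ and, in $[0,+\infty]$, for all real $s$. By Theorem~\ref{main}$(b)$, Landau's theorem applies with $c=\ov D-N$.
\end{proof}

It is asked in \cite[Remark~2.7$(iii)$]{LRZ} whether $D_{\rm hol}(\zeta_A)<D(\zeta_A)$ can occur for sets less trivial than an interval. By Corollary~\ref{landau}, this requires $|\ov A|>0$. It does occur for a Cantor set of positive measure.

\begin{example}
Let $A\subset[0,1]$ be the Smith--Volterra--Cantor set, which has $2^{k-1}$ gaps of length $4^{-k}$ for each $k\ge1$. Since $|A|=1/2$, we have $D(\zeta_A)=\ov D=1$. Take $\delta\ge1/8$ and $\re s>1$. A gap of length $\ell$ contributes $2^{1-s}\ell^s/s$ to the integral, so
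\[
\zeta_A(s)=\frac{2\delta^s}{s}+\frac{2^{1-s}}{s\,(4^s-2)}.
\]
Hence $D_{\rm hol}(\zeta_A)=1/2$.
\end{example}

\section{Residues of the distance and tube zeta functions}\label{residues}

In this section, we recover \cite[Theorems~3.3 and~3.7]{LRZ} by the standard Abelian argument for Mellin transforms. This is the only place where we use the identity from step 2 of the Introduction, and we need it only for real exponents.

\begin{defn}[\cite{LRZ}]
The \emph{tube zeta function} of $A$ is
\[
\tilde\zeta_A(s):=\int_0^\delta t^{s-N-1}|A_t|\,\D t,\qquad\re s>\ov D.
\]
The integral converges absolutely by \eqref{dim}.
\end{defn}

\begin{theorem}\label{res}
Suppose that $0<\M_*^D(A)\le\M^{*D}(A)<\infty$, so that $D=\dim_BA$.

\medskip
$(a)$ If $\tilde\zeta_A$ extends meromorphically to a neighborhood of $D$, then it has a simple pole at $D$, with residue in $[\M_*^D(A),\M^{*D}(A)]$.

\medskip
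$(b)$ If $D<N$, the same statement holds with $\zeta_A/(N-D)$ in place of $\tilde\zeta_A$.

\medskip\noindent
These residues do not depend on $\delta$. If $A$ is Minkowski measurable, that is, if the two contents agree, they equal the Minkowski content of $A$.
\end{theorem}

\begin{proof}
$(a)$ The function $m(t):=|A_t|/t^{N-D}$ is bounded on $(0,\delta]$. For $\e>0$, the substitution $t=\delta u^{1/\e}$ gives
\[
\e\,\tilde\zeta_A(D+\e)=\delta^\e\int_0^1m(\delta u^{1/\e})\,\D u.
\]
For each $u\in(0,1)$, we have $\delta u^{1/\e}\to0$ as $\e\to0^+$. Fatou's lemma, applied to $m$ and to $\sup m-m$, yields
\begin{equation}\label{abel}
\M_*^D(A)\le\liminf_{\e\to0^+}\e\,\tilde\zeta_A(D+\e)\le\limsup_{\e\to0^+}\e\,\tilde\zeta_A(D+\e)\le\M^{*D}(A).
\end{equation}
Both bounds are positive and finite. A meromorphic extension therefore has a pole of order exactly one at $D$, with residue between the bounds.

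\medskip
$(b)$ For $D<\sigma<N$ and $x\in A_\delta$,
\[
d(x)^{\sigma-N}=\delta^{\sigma-N}+(N-\sigma)\int_0^\delta t^{\sigma-N-1}\one_{A_t}(x)\,\D t.
\]
By Tonelli's theorem, $\zeta_A(\sigma)=\delta^{\sigma-N}|A_\delta|+(N-\sigma)\tilde\zeta_A(\sigma)$. Hence \eqref{abel} also holds for $\zeta_A/(N-D)$, and we conclude as in $(a)$.

Finally, changing $\delta$ alters $\zeta_A(\sigma)$ and $\tilde\zeta_A(\sigma)$ by terms that stay bounded as $\sigma\to D^+$. The residues are therefore unchanged.
\end{proof}

\end{document}
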